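\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Completing equiangular tight frames]{Universality of the completion problem for equiangular tight frames}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study when a system of equiangular lines can be completed to an equiangular tight frame. If two vectors are missing, we give a necessary and sufficient condition based on Haagerup's identity, which addresses a question of Sz\"oll\H{o}si. In general the problem is as hard as solving arbitrary systems of real polynomial equations: it is $\ER$-complete, and every compact real algebraic set defined over $\mathbb{Q}$ is a retract of a space of completions. The same holds for partial complex Hadamard matrices. For real frames and real Hadamard matrices the completion problem is NP-complete.
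\end{abstract}

\maketitle

\section{Introduction}
Let $n>m\geq 1$. By an $(n,m)$-frame we mean an equiangular tight frame (ETF) of $n$ unit vectors in $\C^m$. Its Gram matrix $G$ is self-adjoint, has unit diagonal, and satisfies
\begin{equation}\label{frame}
G^2=\frac nm\,G,\qquad |G_{ij}|=\alpha_{n,m}:=\sqrt{\frac{n-m}{m(n-1)}}\quad(i\neq j).
\end{equation}
These properties characterize the Gram matrices of $(n,m)$-frames. A \emph{partial $(n,m)$-frame} is a self-adjoint matrix $H$ of order $n-r$ with unit diagonal whose other entries have modulus $\alpha_{n,m}$. The numbers $H_{ij}/\alpha_{n,m}$, $i\ne j$, are its \emph{phases}. A \emph{completion} of $H$ is the Gram matrix of an $(n,m)$-frame having $H$ as its leading principal submatrix. Similarly, a \emph{partial Hadamard matrix} $R$ has entries of modulus $1$ and pairwise orthogonal rows, and a completion of $R$ is a square matrix of the same kind obtained by appending rows. We write $\mathcal{C}(H)$ and $\mathcal{C}(R)$ for the sets of completions.

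Sz\"oll\H{o}si \cite{Sz} classified the ETFs in $\C^3$, and excluded $(8,3)$-frames, by deriving algebraic conditions that a partial frame must satisfy if it has a completion. He recorded an exact criterion for $r=1$, asked whether his conditions for $r=2$ are sufficient, and pointed out how little is understood for larger $r$. Since then the nonexistence result has been extended to the range $m^2-m+1<n<m^2$ \cite{FJM}, and $(16,4)$-frames have been classified \cite{Li}. There are also completion theorems when few vectors are missing: see \cite{Co} for real lines near the Gerzon bound, \cite{Ve} for real Hadamard matrices, and \cite{BS} for complex ones.

The main contribution of this paper is to determine how complicated the completion problem is in general. Recall that $\ER$ is the class of problems that reduce in polynomial time to the solvability of a system of integer polynomial equations in real unknowns. It contains NP; see \cite{SCM}. In the decision problems below $n$ and $m$ are given in unary.

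\begin{theorem}\label{T1}
There is a finite set $\mathcal{A}$ of algebraic numbers of modulus $1$ for which the following holds.
\begin{enumerate}[$($a$)$]
\item It is $\ER$-complete to decide whether a partial frame with phases in $\mathcal{A}$ has a completion. The same is true for partial Hadamard matrices with entries in $\mathcal{A}$.
\item It is NP-complete to decide whether a real partial frame has a real completion. The same is true for real partial Hadamard matrices.
\end{enumerate}
\end{theorem}

Thus no list of conditions that can be checked in polynomial time characterizes the sub-Gram matrices of ETFs, unless $\mathrm{P}=\mathrm{NP}$. Behind part (a) lies an unconditional statement in the spirit of Mn\"ev's universality theorem \cite{Mn}.

\begin{theorem}\label{T2}
The set $\mathcal{A}$ can be chosen so that, for every compact real algebraic set $V$ defined over $\mathbb{Q}$, there are a partial frame $H$ with phases in $\mathcal{A}$ and continuous maps
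\[\iota\colon V\to\mathcal{C}(H),\qquad \pi\colon\mathcal{C}(H)\to V,\qquad \pi\circ\iota=\mathrm{id}_V.\]
The coordinates of $\pi(G)$ lie in the field generated by $\mathcal{A}$ and the entries of $G$. The same is true for partial Hadamard matrices with entries in $\mathcal{A}$.
\end{theorem}

The nearest classical analogue of Theorem~\ref{T1} is Colbourn's theorem that completing partial Latin squares is NP-complete \cite{Col}. We know of no earlier hardness result for completing ETFs or Hadamard matrices. Our theorems concern completions only; they do not decide the existence of an $(n,m)$-frame for any open pair $(n,m)$.

Section~2 solves the case $r=2$ and reduces the general problem to Hadamard matrices. Section~3 gives a method for building partial Hadamard matrices with prescribed constraints on the missing rows, and proves Theorem~\ref{T1}(b). In Section~4 these constraints are used to carry out real arithmetic. The remaining proofs are in Section~5. A vector is called \emph{unimodular} if all of its entries have modulus $1$.

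\section{Gram matrices}
Write $\alpha=\alpha_{n,m}$ and $c=n/m=1+(n-1)\alpha^2$. A self-adjoint matrix
\[G=\begin{bmatrix}H&B\\ B^\ast&C\end{bmatrix}\]
satisfies $G^2=cG$ if and only if
\begin{equation}\label{blocks}
BB^\ast=cH-H^2,\qquad HB+BC=cB,\qquad B^\ast B=cC-C^2.
\end{equation}

\begin{theorem}\label{two}
Let $n\geq5$, let $H$ be a partial $(n,m)$-frame of order $n-2$, and put $K=cH-H^2$. Then $H$ has a completion if and only if, for all indices $i,j,k$,
\begin{enumerate}[$($a$)$]
\item $\rank H\leq m$ and $\rank(cI-H)\leq n-m$;
\item $\rank K\leq2$ and $|K_{ij}|\leq2\alpha^2$;
\item $K_{ij}K_{jk}K_{ki}$ is real;
\item in the case $n=2m$, also $K_{ij}(HK)_{ji}$ is real.
\end{enumerate}
\end{theorem}

Here (a) is the obvious rank condition for the frame and its Naimark complement, (b) is \cite[Lemma~2.2]{Sz}, and (c) follows from the Haagerup identity \cite[Theorem~2.4]{Sz}. So, given (a) and (b), that identity does suffice to reconstruct the last two vectors when $n\neq2m$. We do not know whether (d) is redundant.

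\begin{proof}
For a self-adjoint $2\times2$ matrix $X$, let $\beta(X)\in\R^3$ be the vector of its coefficients on the Pauli matrices. Unitary conjugations act on these vectors as all the rotations, and
\[\operatorname{Im}\Tr(XYZ)=2\det(\beta(X),\beta(Y),\beta(Z)).\]
The matrices with equal diagonal entries correspond to a plane $E\subset\R^3$. Suppose that $B$ and $C$ satisfy \eqref{blocks}. Let $b_i$ be the rows of $B$, and put $X_i=b_i^\ast b_i$. Then
\begin{equation}\label{traces}
K_{ij}K_{jk}K_{ki}=\Tr(X_iX_jX_k),\qquad K_{ij}(HK)_{ji}=\Tr\bigl(X_iX_j(cI-C)\bigr).
\end{equation}
For a completion, $\beta(C)$ and all $\beta(X_i)$ lie in $E$. Hence (c) and (d) are necessary. The necessity of (a) and (b) is clear.

Conversely, assume (a)--(d). The diagonal entries of $K$ equal $c-1-(n-3)\alpha^2=2\alpha^2$. If $K$ were indefinite, then $K=vv^\ast-ww^\ast$ with $v,w$ independent, and some principal minor $-|v_iw_j-v_jw_i|^2$ would be negative, contrary to (b). Thus $K$ is positive semidefinite of rank $1$ or $2$, and the spectrum of $H$ lies in $[0,c]$.

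Let $\rank K=2$. Then $H$ has exactly two eigenvalues in $(0,c)$, and by (a) the eigenvalue $c$ has multiplicity $m-2$. Choose an isometry $W$ from $\C^2$ onto the range of $K$, and put
\[B=K^{1/2}W,\qquad C=W^\ast(cI-H)W.\]
Since the range of $K$ is $H$-invariant, \eqref{blocks} holds. Moreover $\Tr C=2c-(n-2-c(m-2))=2$. By (c) and \eqref{traces}, the vectors $\beta(X_i)$ lie in a plane through the origin. If $c=2$, then by (d) the plane can be chosen to contain $\beta(C)$. Multiplying $W$ on the right by a unitary matrix, we rotate this plane to $E$. All entries of $B$ now have modulus $\alpha$. If $c=2$, then $C_{11}=C_{22}$ by construction. If $c\neq2$, the diagonal of the last equation in \eqref{blocks} gives $(C_{11}-C_{22})(c-2)=0$. In both cases $C$ has unit diagonal.

Let $\rank K=1$. Then $K=2\alpha^2uu^\ast$ with $u$ unimodular, and $Hu=hu$ for some $0<h<c$. By (a) the multiplicity of $c$ is $m-1$ or $m-2$, so that $h=c-2$ or $h=2c-2$, respectively. Put $B=\alpha\,[u\ u]$. Let $C$ have eigenvalue $c-h$ on $(1,1)^T$, and eigenvalue $0$ or $c$, respectively, on $(1,-1)^T$. Again \eqref{blocks} holds and $C$ has unit diagonal.

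In either case the equation $(G^2)_{nn}=c$ gives $|C_{12}|=\alpha$, so $G$ is a completion.
\end{proof}

For large $r$ we pass to Hadamard matrices, using the Steiner frames of \cite{GS,FMT}. Multiplying the rows of a partial Hadamard matrix by phases, we may assume that its first column consists of ones.

\begin{lemma}\label{steiner}
Let $R$ be an $(N-r)\times N$ partial Hadamard matrix, $0<r<N$, and let $F$ be a complex Hadamard matrix of order $N$, both with first column equal to $1$. There is a partial $\bigl(N^2,\binom N2\bigr)$-frame $H$ of order $N^2-r$ such that $\mathcal{C}(H)$ is homeomorphic to $\mathcal{C}(R)$. Each phase of $H$ is $-1$ or has the form $u\overline v$, with $u,v$ entries of $R$ or $F$. Corresponding completions generate the same field over the field generated by the entries of $R$ and $F$.
\end{lemma}
\begin{proof}
Here $n=N^2$, $m=\binom N2$ and $\alpha=1/(N-1)$. Index the coordinates of $\C^m$ by the $2$-subsets of $\{0,\ldots,N-1\}$. For each $a$, let $J_a\colon\C^{N-1}\to\C^m$ be $(N-1)^{-1/2}$ times a coordinate embedding onto the subsets containing $a$. For a row $h$, let $h'$ be obtained by deleting its first entry. Let $H$ be the Gram matrix of the vectors $J_0h'$ for $h$ a row of $R$, and $J_ah'$ for $a\geq1$ and $h$ a row of $F$. Two vectors with the same $a$ have inner product $-\alpha$. The supports of two vectors with different $a$ share exactly one coordinate. So $H$ is a partial frame with the stated phases.

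Suppose that $h_1,\ldots,h_r$ complete $R$, and add the vectors $J_0h_s'$. The system stays equiangular. The $N$ vectors belonging to each $a$ have frame operator $N/(N-1)$ times the projection onto their support. The total frame operator is therefore $2N/(N-1)=c$ times the identity, and we obtain a completion of $H$.

The given vectors span $\C^m$, so any completion of $H$ is realized by unique further vectors $\psi_1,\ldots,\psi_r\in\C^m$. By tightness, $\sum_s\psi_s\psi_s^\ast$ is supported on the subsets containing $0$. Hence $\psi_s=J_0y_s$. The inner products with the vectors $J_ah'$, $a\geq1$, show that $y_s$ is unimodular. By tightness again, the $N\times(N-1)$ matrix $Y$ formed by the shortened rows of $R$ and the $y_s$ satisfies $Y^\ast Y=NI$. Choose a column $z$ such that $[z\ Y]/\sqrt N$ is unitary. The row norms show that $z$ is unimodular. Distinct shortened rows of $R$ have inner product $-1$, so $z$ is constant on these rows, and we normalize this constant to $1$. Then $[z\ Y]$ completes $R$.

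The two constructions are mutually inverse. Each is given by polynomials in the entries and their conjugates, and $\overline u=1/u$ when $|u|=1$. This proves the remaining claims.
\end{proof}

In particular, if $R$ and $F$ are real, then so is $H$, and real completions correspond to real completions.

\section{Partial Hadamard matrices and systems of constraints}
It is easy to write down a subspace whose unimodular vectors encode a system of equations. The difficulty is that its orthogonal complement must have an orthogonal basis of unimodular vectors, and that we must find this basis without solving the system. We arrange for the complement to split into slightly altered copies of the subspace, in each of which the system has an obvious solution. The construction is a variant of Di\c{t}\u{a}'s \cite{Di}.

Let $\Omega=\F_2^t$ and $q=2^t$. A \emph{layer} is a partition $\Lambda$ of $\Omega$ into affine subspaces, called its \emph{parts}. Write each part as $A=\omega_A+U_A$, with $U_A$ a linear subspace. The Fourier transforms on the parts,
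\[(\mathcal{F}_\Lambda x)(A,\chi)=|A|^{-1/2}\sum_{\omega\in A}\chi(\omega-\omega_A)\,x_\omega\qquad(A\in\Lambda,\ \chi\in\widehat{U_A}),\]
together form a real orthogonal matrix $\mathcal{F}_\Lambda$ of order $q$.

Let $I$ be an index set of size $L$ with a distinguished element $0$. Suppose we are given layers $\Lambda_l$, $l\in I$, and for each $\omega\in\Omega$ an $I\times I$ matrix $O_\omega$ whose rows are orthogonal and have squared norm $L$. For $j\in I$ define $T_j\colon\C^\Omega\to\C^{Lq}$ by
\[T_jx=\Bigl(\mathcal{F}_{\Lambda_l}\bigl((O_\omega(j,l)\,x_\omega)_{\omega\in\Omega}\bigr)\Bigr)_{l\in I}.\]
We call $O_\omega(j,l)$ the \emph{weight} of $\omega$ in layer $l$ of \emph{system} $j$. A \emph{solution} of system $j$ is a unimodular $x$ for which $T_jx$ is unimodular. This amounts to one condition for each part of each layer. We always assume that some layer $\Lambda_l$ consists of singletons and has $O_\omega(0,l)=\pm1$ for all $\omega$.

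For a character $\gamma$ of $\Omega$, write $\gamma x$ for the pointwise product.

\begin{lemma}\label{layers}
Suppose that system $j$ has a solution $x^{(j)}$ for every $j\neq0$. Then the vectors $T_j(\gamma x^{(j)})$, with $j\neq0$ and $\gamma\in\widehat\Omega$, are the rows of an $(L-1)q\times Lq$ partial Hadamard matrix $R$. Every new row of a completion of $R$ has the form $T_0x$, where $x$ solves system $0$. Conversely, if $x$ solves system $0$, then the rows $T_0(\gamma x)$, $\gamma\in\widehat\Omega$, complete $R$.
\end{lemma}
\begin{proof}
Since each $\mathcal{F}_{\Lambda_l}$ is orthogonal,
\[\langle T_jx,T_ky\rangle=\sum_\omega x_\omega\overline{y_\omega}\sum_lO_\omega(j,l)\overline{O_\omega(k,l)}=L\,\delta_{jk}\langle x,y\rangle.\]
So $\C^{Lq}$ is the orthogonal sum of the ranges of the $T_j$. Replacing $x$ by $\gamma x$ only permutes the entries of $T_jx$ and changes their signs. For unimodular $x$ the vectors $\gamma x$ form an orthogonal basis of $\C^\Omega$. Hence each solution of system $j$ gives an orthogonal basis of the range of $T_j$ consisting of unimodular vectors. This proves the first and last assertions.

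A vector orthogonal to the rows of $R$ has the form $T_0x$. Up to sign, the entries of $x$ occur among those of $T_0x$, because of the singleton layer. So $x$ is a solution whenever $T_0x$ is unimodular.
\end{proof}

The real case shows how the lemma is used.

\begin{proof}[Proof of Theorem~\ref{T1}$($b$)$]
Both problems are in NP, since one may guess the missing signs. We reduce Boolean satisfiability to the completion of a real partial Hadamard matrix whose width is a power of $2$. Lemma~\ref{steiner}, with $F$ a Sylvester matrix, then gives the result for frames.

Given a formula $\Psi$, build a circuit of NAND gates computing
\[\Psi\vee f_1\vee f_2\vee f_3\vee f_4,\]
where the $f_s$ are new inputs. Take $I=\F_2^4$. We construct systems with weights $\pm1$ such that the real solutions of system $j$ describe accepting computations with $(f_1,\ldots,f_4)=j$.

Let $\Omega=\F_2^4\times\F_2^{t-4}$, and let $e_1,\ldots,e_4$ be the standard basis of the first factor. Call the cosets of this factor \emph{cells}, and name each cell by its point $g$ in the second factor. Write a real unimodular vector as $x=(-1)^u$, with $u\colon\Omega\to\F_2$. One layer is the partition into cells, with equal weights. It requires $u$ to be a bent function on each cell. A function of four variables is bent exactly when it has degree $2$ and its quadratic part $\sum_{h<k}p_{hk}z_hz_k$ is nondegenerate \cite{Ro}, that is, when
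\begin{equation}\label{pf}
p_{12}p_{34}+p_{13}p_{24}+p_{14}p_{23}=1.
\end{equation}
Here $p_{hk}=p_{hk}(g)$ is the sum of $u$ over the face $g+\langle e_h,e_k\rangle$.

A part of size $4$ with weights $\pm1$ requires the product of its four weighted entries to be $-1$. By choosing the signs we can thus prescribe the sum of $u$ over the part. Taking a face as a part, we can \emph{fix} the value of $p_{hk}(g)$. We can also \emph{link} two cells $g,g'$ by prescribing the sum $0$ on the part $\{g,g+e_h,g',g'+e_h\}$ and on its translate by $e_k$. This forces $p_{hk}(g)=p_{hk}(g')$. Conversely, if numbers $p_{hk}(g)$ satisfy \eqref{pf} and all the fixed values and equalities, then setting $u=\sum_{h<k} p_{hk}(g)z_hz_k$ on each cell satisfies all these parts.

Represent each wire of the circuit by three coefficients, of types $12$, $13$ and $34$. Fixing $p_{14}=p_{23}=p_{24}=1$ in \eqref{pf} gives $p_{13}=p_{12}p_{34}$. If in addition $p_{34}=1$, or $p_{12}=1$, this is an equality between two types. So two cells per wire make its three representatives equal. Fixing $p_{14}=p_{23}=0$ and $p_{24}=1$ gives $p_{13}=1+p_{12}p_{34}$, so one cell implements a gate. Link all occurrences of each representative along a path. At one end of the appropriate paths, fix the output to be $1$ and the type $12$ representative of each $f_s$ to be $0$. Unused cells are subject only to \eqref{pf}, and $q$ is linear in the size of the circuit.

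Alternating along the paths, we place all fixings and links of a given type in two layers, whose other parts are singletons. This uses twelve layers, in addition to the layer of cells. Add three layers of singletons. Label the sixteen layers by $I$ so that the fixings of the $f_s$ lie in layer $0$, while the other layer of type $12$ and the layer of cells have labels of Hamming weight at least $2$. Let $\lambda_l(\omega)$ be the signs chosen above, and put
\[O_\omega(j,l)=\lambda_l(\omega)(-1)^{j\cdot l}.\]
There are four exceptions. If $f_s$ is fixed in the cell $g$, then for $\omega=g+e_1+e_2$ we interchange the columns $0$ and $e_s$ of the matrix $((-1)^{j\cdot l})$ in this formula. The rows remain orthogonal. The point $\omega$ is a singleton in layer $e_s$, so the only effect is to multiply its weight in layer $0$ by $(-1)^{j_s}$. Thus system $j$ fixes $f_s=j_s$.

For $j\neq0$ we find a solution by running the circuit on an arbitrary input. System $0$ has a real solution exactly when $\Psi$ is satisfiable. Lemma~\ref{layers} finishes the proof.
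\end{proof}

\section{Polynomial equations and M\"obius transformations}
In the complex case we need a constraint that is nonlinear and has a continuum of solutions. M\"obius relations between the phases of a $2\times2$ block were found by Karlsson in Hadamard matrices of order $6$ \cite{Ka}, and the next lemma is of this kind. Let $\mathbb{P}=\R\cup\{\infty\}$ be the real projective line, and put
\[a=\sqrt{4/3},\qquad b=\sqrt{2/3},\qquad \rho(t)=\frac1{3t}\quad(t\in\mathbb{P}).\]

\begin{lemma}\label{mob}
Let $y_k=e^{\ii\theta_k}$, $0\leq k\leq3$. The four numbers
\[\tfrac12\,(ay_0+\mu by_1+\nu by_2-\mu\nu ay_3),\qquad\mu,\nu=\pm1,\]
have modulus $1$ if and only if $y_0y_3=y_1y_2$ and $\tan(\theta_2-\theta_0)=\rho(\tan(\theta_1-\theta_0))$.
\end{lemma}
\begin{proof}
We may take $y_0=1$ and write $y_3=y_1y_2v$. Expand the squared modulus. The constant term is $1$, and the coefficients of $\mu$, $\nu$ and $\mu\nu$ vanish exactly when
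\[\re y_1=\re(y_1v),\qquad\re y_2=\re(y_2v),\qquad\re(y_1\overline{y_2})=2\re(y_1y_2v).\]
If $v\neq1$, the first two equations give $v=y_1^{-2}=y_2^{-2}$. Then $y_1\overline{y_2}=y_1y_2v=\pm1$, which violates the third. So $v=1$, and the third equation becomes $3\sin\theta_1\sin\theta_2=\cos\theta_1\cos\theta_2$.
\end{proof}

For $s=\tan\phi\in\mathbb{P}$, let $R_s$ be the rotation $\tan\theta\mapsto\tan(\theta+\phi)$, and let $\rho_s=R_s\rho R_s^{-1}$. This is an involution in $\mathrm{PGL}_2(\R)$. A \emph{M\"obius system} $\Sigma$ is a finite list of equations
\[u_2=\rho_{u_0}(u_1),\]
where each $u_k$ is an unknown ranging over $\mathbb{P}$, one of the constants $0,\pm1,8,9,\infty$, or a parameter $\tau$. We write $\Sigma(\tau)$ when the value of the parameter is specified.

From now on $I=\mathbb{Z}_5\times\F_2^3$, so that $L=40$. For $\varepsilon\in\F_2^3$ put $\kappa_\varepsilon=0$ if $\varepsilon=0$, and $\kappa_\varepsilon=\pi/4$ otherwise. Let
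\[\tau_{j,\varepsilon}=-\tan(4\pi j/5+\kappa_\varepsilon),\qquad(j,\varepsilon)\in I.\]
Then $\tau_{0,0}=0$. In the other $39$ cases the angle is a multiple of $\pi/20$ but not of $\pi/2$, so $1/7<|\tau_{j,\varepsilon}|<7$.

\begin{proposition}\label{real}
Given a M\"obius system $\Sigma$, one can construct in polynomial time layers and matrices $O_\omega$ indexed by $I$, a point $\ast\in\Omega$, and a point $\omega(u)\in\Omega$ for each unknown $u$, with the following properties.
\begin{enumerate}[$($a$)$]
\item The parts have size at most $4$. The weights lie in a finite set of algebraic numbers independent of $\Sigma$.
\item If $x$ solves system $(j,\varepsilon)$, then $u=\tan\arg(x_{\omega(u)}/x_\ast)$ defines a solution of $\Sigma(\tau_{j,\varepsilon})$.
\item If $u=\tan\theta_u$ is a solution of $\Sigma(\tau_{j,\varepsilon})$, then system $(j,\varepsilon)$ has a solution with $x_\ast=1$ and $x_{\omega(u)}=e^{\ii\theta_u}$. Each of its entries is a fixed product of at most three factors, taken from the $e^{\pm\ii\theta_u}$ and from a finite set of algebraic numbers independent of $\Sigma$.
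\end{enumerate}
\end{proposition}
\begin{proof}
Give each equation its own coset
\[\{\omega_0,\ \omega_1=\omega_0+e_1,\ \omega_2=\omega_0+e_2,\ \omega_3=\omega_0+e_1+e_2\}\subset\Omega,\]
and label $\omega_0,\omega_1,\omega_2$ by the symbols $u_0,u_1,u_2$ of the equation. Choose two further points $\ast$ and $\sigma$, and label $\ast$ by the constant $0$. This can be done with $q$ linear in the size of $\Sigma$.

For each unknown $u$, join the points labelled $u$ in a directed path, and let $\omega(u)$ be one of them. One more path runs through all points labelled by constants, with $\ast$ last among them, then through $\sigma$, and then through the points labelled $\tau$. For each constant fix an angle having it as tangent. To an edge $\omega\to\omega'$ assign an \emph{offset} $\delta$. If both ends are labelled by constants, $\delta$ is the angle of $\omega'$ minus the angle of $\omega$. Otherwise $\delta=0$.

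Define five partitions, in which all points not mentioned are singletons. The partition $\Lambda_0$ contains the cosets of the equations. The partitions $\Lambda_1$ and $\Lambda_2$ contain alternate edges of the paths, with $\{\ast,\sigma\}\in\Lambda_1$. The partitions $\Lambda_3$ and $\Lambda_4$ have singletons only. The layer with index $(l,\eta)\in I$ is $\Lambda_l$.

Put $\lambda_l(\omega)=\ii e^{\ii\delta}$ if $\omega$ is the initial point of an edge in $\Lambda_l$ with offset $\delta$, and $\lambda_l(\omega)=1$ otherwise. Define vectors $w_l(\omega)\in\R^8$, with coordinates indexed by $\F_2^3$, as follows. On the coset of an equation put
\begin{align*}
w_0(\omega_0)=-w_0(\omega_3)&=(a,a,a,a,a,a,0,0),\\
w_0(\omega_1)&=(b,b,b,b,b,b,2,0),\\
w_0(\omega_2)&=(b,b,b,b,b,b,0,2).
\end{align*}
In all other cases $w_l(\omega)=(1,\ldots,1)$. Each of these vectors has squared norm $8$.

Octonion multiplication provides signs $s(\varepsilon,\eta)$ such that the matrix $M(w)=(s(\varepsilon,\eta)w_{\varepsilon+\eta})_{\varepsilon,\eta\in\F_2^3}$ satisfies $M(w)M(w)^T=\|w\|^2I_8$ for all $w\in\R^8$. This is the classical orthogonal design of order $8$; see \cite{GeS}. With $\zeta=e^{2\pi\ii/5}$, put
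\[O_\omega\bigl((j,\varepsilon),(l,\eta)\bigr)=\zeta^{jl}\,\lambda_l(\omega)\,M(w_l(\omega))_{\varepsilon\eta}\qquad(\omega\neq\sigma).\]
For $\omega=\sigma$ use the same formula, multiplied by $\zeta^je^{\ii\kappa_\varepsilon}$ when $l=1$ and by $\zeta^{-j}$ when $l=2$. The extra powers of $\zeta$ interchange two columns of the Fourier matrix $(\zeta^{jl})$. Summing first over $\eta$ and then over $l$, we see that the rows of every $O_\omega$ are orthogonal and have squared norm $40$. The layer $(3,0)$ is a singleton layer as required in Section~3, and (a) is clear.

Let $x_\omega=e^{\ii\theta_\omega}$, and consider system $(j,\varepsilon)$. Singletons impose no condition. On the coset of an equation, as $\eta$ varies, the weights are $(a,b,b,-a)$, $(0,2,0,0)$ and $(0,0,2,0)$, up to a common sign. The last two impose no condition either. By Lemma~\ref{mob}, the first says that
\begin{equation}\label{coset}
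x_{\omega_3}=x_{\omega_1}x_{\omega_2}/x_{\omega_0},\qquad t_2=\rho_{t_0}(t_1),\quad\text{where }t_k=\tan(\theta_{\omega_k}-\theta_\ast).
\end{equation}
A part of size $2$ requires the quotient of its two weighted entries to be $\pm\ii$. For an edge $\omega\to\omega'$ avoiding $\sigma$, this means $\theta_{\omega'}-\theta_\omega\equiv\delta\pmod\pi$. For the edges $\ast\to\sigma\to\omega'$ it means
\[\theta_\ast\equiv\theta_\sigma+2\pi j/5+\kappa_\varepsilon,\qquad\theta_{\omega'}\equiv\theta_\sigma-2\pi j/5\pmod\pi.\]
Apart from determining $\theta_\sigma$ modulo $\pi$, the edges therefore say exactly this: the value $\tan(\theta_\omega-\theta_\ast)$ depends only on the label of $\omega$, it equals the label if that is a constant, and it equals $\tau_{j,\varepsilon}$ if the label is $\tau$. Together with \eqref{coset} this proves (b).

For (c), give each labelled point the angle of its label, taking the angle $0$ for the constant $0$ and $-4\pi j/5-\kappa_\varepsilon$ for $\tau$. Define $x_{\omega_3}$ by \eqref{coset}, put $\theta_\sigma=-2\pi j/5-\kappa_\varepsilon$, and set $x=1$ elsewhere.
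\end{proof}

Next we show that words in the $\rho_s$ can represent affine maps. Let $\mathcal{G}$ be the compact set of maps $t\mapsto\lambda t+\mu$ with $1\leq\lambda\leq15$ and $|\mu|\leq8$. Put
\[P(s_1,s_2,s_3)=\rho_{s_1}\rho_0\,\rho_{s_2}\rho_1\,\rho_{s_3}\rho_{-1}.\]

\begin{lemma}\label{word}
There are an integer $k\ge1$ and a continuous map $s\colon\mathcal{G}\to\R^3$ such that $P(s(g))^k=g$ for all $g\in\mathcal{G}$. If the coefficients of $g$ are algebraic, then so is $s(g)$.
\end{lemma}
\begin{proof}
Identify $\tan\theta$ with the line spanned by $(\cos\theta,\sin\theta)^T$. Then $\rho_{\tan\phi}$ is represented by $A_\phi=J+2S_\phi$, where
\[J=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad S_\phi=\begin{bmatrix}-\sin2\phi&\cos2\phi\\ \cos2\phi&\sin2\phi\end{bmatrix}.\]
One computes $A_\phi^2=3I_2$ and $(dA_\phi/d\phi)A_\phi=-4(S_\phi+2J)$. Hence $P(0,1,-1)$ is the identity, and the three partial derivatives of $P$ at that point are nonzero multiples of $S_\phi+2J$ for $\phi=0,\pi/4,-\pi/4$. These matrices are linearly independent. So $P$ has a continuous local inverse on a neighbourhood of the identity in $\mathrm{PGL}_2(\R)$.

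Each $g\in\mathcal{G}$ has a unique increasing affine $k$th root $g^{1/k}$, which depends continuously on $g$. As $k\to\infty$ it tends to the identity uniformly on $\mathcal{G}$. Fix a large $k$ and put $s(g)=P^{-1}(g^{1/k})$. If $g$ is algebraic, then so is $g^{1/k}$. In that case $s(g)$ is an isolated real solution of polynomial equations with algebraic coefficients, and is therefore algebraic.
\end{proof}

A \emph{standard system} $\mathcal{S}$ is a finite list of equations of the forms $x+y=z$, $xy=z$ and $x=1$ in unknowns $z_1,\ldots,z_p$, all of whose real solutions lie in the cube $Q=[-7,7]^p$. We encode it by projective maps, in the manner of von Staudt.

\begin{proposition}\label{arith}
A standard system $\mathcal{S}$ can be converted in polynomial time into a M\"obius system $\Sigma$, whose unknowns include $z_1,\ldots,z_p$, with the following properties.
\begin{enumerate}[$($a$)$]
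\item In every solution of $\Sigma(0)$ the $z_i$ are finite and solve $\mathcal{S}$.
\item There is a continuous function $Q\to\mathbb{P}$ for each unknown of $\Sigma$, equal to the $i$th coordinate for $z_i$, such that these functions solve $\Sigma(0)$ at every solution of $\mathcal{S}$.
\item For $(j,\varepsilon)\neq(0,0)$, a solution of $\Sigma(\tau_{j,\varepsilon})$ can be written down in polynomial time. Its values are algebraic or $\infty$, and lie in a finite set independent of $\mathcal{S}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Introduce unknowns $e,f,h$. Replace each equation $x=1$ by $x+0=e$, and add
\[\tau h=f,\qquad e+f=1.\]
Call the result $\mathcal{S}'$. If $\tau=0$, then $\mathcal{S}'$ forces $e=1$ and so implies $\mathcal{S}$. Each solution of $\mathcal{S}$ then extends by $(e,f,h)=(1,0,0)$. If $\tau=\tau_{j,\varepsilon}\neq0$, then $\mathcal{S}'$ has the solution
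\begin{equation}\label{triv}
z_1=\cdots=z_p=0,\qquad(e,f,h)=(0,1,1/\tau).
\end{equation}
All values in these solutions lie in $[-7,7]$.

We write $[u_1\mapsto v_1,\ldots,u_d\mapsto v_d]$ for the following list of M\"obius equations. Take three new unknowns $s_1,s_2,s_3$, and for each $i$ express $v_i=P(s_1,s_2,s_3)^k(u_i)$ by a chain of $6k$ equations with new intermediate unknowns. Any solution provides a real M\"obius transformation sending each $u_i$ to $v_i$. Conversely, if some $g\in\mathcal{G}$ does this, then Lemma~\ref{word} provides a solution.

Let $x$ be $\tau$ or an unknown of $\mathcal{S}'$. Introduce an unknown $x^\sharp$ and impose
\[[\infty\mapsto\infty,\ 0\mapsto x],\qquad[\infty\mapsto\infty,\ 0\mapsto8,\ 1\mapsto9,\ x\mapsto x^\sharp].\]
These force $x$ to be finite and $x^\sharp=x+8$. For an equation $x+y=z$ of $\mathcal{S}'$ impose
\[[\infty\mapsto\infty,\ 0\mapsto x,\ 8\mapsto x^\sharp,\ y\mapsto z].\]
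The first three conditions identify the transformation as translation by $x$, so the equation follows. For an equation $xy=z$ take new unknowns $v,w$ and impose
\begin{gather*}
[\infty\mapsto\infty,\ 0\mapsto0,\ 1\mapsto x^\sharp,\ y\mapsto w],\qquad[\infty\mapsto\infty,\ 0\mapsto0,\ 1\mapsto8,\ y\mapsto v],\\
[\infty\mapsto\infty,\ 0\mapsto z,\ 8\mapsto z^\sharp,\ v\mapsto w].
\end{gather*}
These say that $w=(x+8)y$, $v=8y$ and $w=v+z$, whence $xy=z$. This defines $\Sigma$ and proves (a).

Now give the symbols of $\mathcal{S}'$ arbitrary values in $[-7,7]$. The maps intended in the brackets above are
\[t\mapsto t+x,\qquad t\mapsto t+z,\qquad t\mapsto t+8,\qquad t\mapsto(x+8)t,\qquad t\mapsto8t,\]
and they all belong to $\mathcal{G}$. Put $x^\sharp=x+8$, $w=(x+8)y$ and $v=8y$. In each bracket put $(s_1,s_2,s_3)=s(g)$ for the intended map $g$, and compute the intermediate unknowns of each chain successively from $u_i$. Every unknown of $\Sigma$ is now a continuous function of the given values, and $\Sigma$ is satisfied whenever $\mathcal{S}'$ is. Taking $\tau=0$ and $(e,f,h)=(1,0,0)$ gives (b).

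The functions just used come from a finite list independent of $\mathcal{S}$. Each has at most three arguments, and takes algebraic arguments to an algebraic value or $\infty$. Applying them to \eqref{triv} gives (c).
\end{proof}

\section{All compact real algebraic sets occur}
\begin{proposition}\label{main}
There is a finite set $\mathcal{A}$ of algebraic numbers of modulus $1$ with the following property. From a standard system with solution set $V$ one can construct, in polynomial time, a partial Hadamard matrix and a partial frame satisfying the conclusions of Theorem~\ref{T2}. In particular, they have completions if and only if $V\neq\emptyset$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{arith} and then Proposition~\ref{real}. Parts (c) of these propositions give a solution of every system $(j,\varepsilon)\neq(0,0)$. If we fix once and for all an angle for each of the finitely many values involved, the entries of these solutions lie in a fixed finite set of algebraic numbers. Lemma~\ref{layers} gives a partial Hadamard matrix $R$ of size $39q\times40q$. By Proposition~\ref{real}(a), its entries also lie in a fixed finite set of algebraic numbers, and each is computed by a bounded number of operations on fixed constants.

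Given a completion of $R$, write its first new row as $T_0x$. Then $x$ solves system $(0,0)$, and its entries occur in that row up to sign. By Propositions~\ref{real}(b) and~\ref{arith}(a), the numbers
\[z_i=-\ii\,\frac{X_i^2-1}{X_i^2+1},\qquad X_i=x_{\omega(z_i)}/x_\ast,\]
are finite and form a point of $V$. This defines the continuous map $\pi$. It has the stated field property as long as $\ii\in\mathcal{A}$.

The cube $Q$ is simply connected, so each function in Proposition~\ref{arith}(b) can be written as $\tan\theta_u$ with $\theta_u\colon Q\to\R$ continuous. For $z\in V$, Proposition~\ref{real}(c) now gives a solution $x(z)$ of system $(0,0)$ that depends continuously on $z$. Let $\iota(z)$ be the completion of $R$ by the rows $T_0(\gamma x(z))$, starting with the trivial character. Then $\pi(\iota(z))=z$.

Finally, divide each row of $R$ by its first entry and apply Lemma~\ref{steiner}. Take for $F$ the Kronecker product of the Fourier matrix of order $40$ and the Sylvester matrix of order $q$. The phases of the resulting partial frame again lie in a fixed finite set. Let $\mathcal{A}$ consist of the $40$th roots of unity and the finite sets of entries and phases just described.
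\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
After scaling by a power of $2$, we may assume that $V$ lies in the cube with side $[-1,1]$. Take defining polynomials with integer coefficients, and divide each by a power of $2$ so that the absolute values of its coefficients have sum at most $1$. The constants $1$ and $0$ are defined by $x=1$ and $x+x=x$, and halving is expressed by $y+y=x$. So we can introduce unknowns that successively compute the absolute values of the coefficients, the monomials, the terms, and their partial sums. For each polynomial, equate the sum of the terms with positive coefficients to the corresponding sum for the negative coefficients.

Every new unknown is a polynomial in the old ones and lies in $[-1,1]$ on $V$. We thus obtain a standard system whose solution set projects homeomorphically onto $V$. Apply Proposition~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}$($a$)$]
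A completion is a real solution of polynomially many equations, and the elements of $\mathcal{A}$ can be specified by a fixed formula. So both problems lie in $\ER$.

Abrahamsen, Adamaszek and Miltzow \cite{AAM} proved that it is $\ER$-complete to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all unknowns in $[1/2,2]$. Given such a system, introduce unknowns equal to $1$, $1/2$ and $2$. For each original unknown $x$, add the equations
\[u+\tfrac12=x,\qquad x+v=2,\qquad uv=w,\qquad y^2=w\]
in new unknowns $u,v,w,y$. They are solvable exactly when $x\in[1/2,2]$, and then the new unknowns lie in $[-2,2]$. The result is a standard system that is solvable if and only if the original problem is. Proposition~\ref{main} completes the reduction.
\end{proof}

\begin{corollary}
Every finite simplicial complex is homeomorphic to a retract of $\mathcal{C}(H)$ for some partial frame $H$ with phases in $\mathcal{A}$. For every real algebraic number $\xi$ there is such a partial frame that has a completion, and for which $\xi$ lies in the field generated over $\mathbb{Q}(\mathcal{A})$ by the entries of any completion.
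\end{corollary}
\begin{proof}
For a complex, let $V$ be defined by $\sum_i x_i^2=1$ and by $\prod_{i\in S}x_i=0$ for every non-face $S$. Taking absolute values retracts $V$ onto its nonnegative part, which is homeomorphic to the complex.

For $\xi$, let $f$ be its minimal polynomial and let $[u,v]$ be a rational interval containing $\xi$ and no other root of $f$. Take $V=\{(x,y): f(x)=0,\ y^2=(x-u)(v-x)\}$.
\end{proof}

\begin{rem}
For any fixed $\epsilon>0$, Theorems~\ref{T1} and~\ref{T2} remain true if at most $n^\epsilon$ vectors are missing. Indeed, let $R$ and $F$ be as above, of width $N$, and let $M$ be a power of $2$. Form a partial Hadamard matrix of width $NM$ from the rows $h\otimes\mathbf{1}_M$, with $h$ a row of $R$, and the rows $f\otimes\chi$, with $f$ a row of $F$ and $\chi$ a nonconstant row of the Sylvester matrix of order $M$. Its completions are obtained from those of $R$ by tensoring the new rows with $\mathbf{1}_M$. The number of missing rows is unchanged, while $n=N^2M^2$, so a value of $M$ polynomial in $N$ suffices.
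\end{rem}

The frames constructed here have $n/m$ close to $2$. Frames with $n$ close to $m^2$ satisfy further identities, and it would be interesting to know whether their completion problem is any easier.

\end{document}
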